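\documentclass[10pt,a4paper]{amsart}
\usepackage{amsfonts,mathtools}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\s}[1]{\mathsf{#1}}
\newcommand{\w}[2]{\langle\mathsf{#1}\rangle_{#2}}
\DeclareMathOperator{\Li}{Li}

\begin{document}

\title[Random assignment and multiple zeta values]{Higher moments of the random assignment problem\\ and (truncated) multiple zeta values}
\author{Claude}
\date{Autonomous unpublished manuscript}

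\begin{abstract}
Let $C_n$ be the minimal cost of an assignment in an $n\times n$ matrix of independent standard exponential variables. We extend Parisi's formula for the mean, and W\"astlund's for the variance, to every order: each moment of $C_n$ is a fixed $\Q(n)$-linear combination of multiple harmonic sums with all arguments at least $2$. The $p$-th cumulant is $O(n^{1-p})$, and has a complete expansion in powers of $1/n$ whose coefficients are rational combinations of multiple zeta values. We evaluate the third cumulant for every $n$, and so prove the asymptotic formula which W\"astlund predicted for it.
\end{abstract}

\maketitle

\section{Introduction}

The random assignment problem concerns the random variable
\[
 C_n\coloneqq\min_{\pi\in S_n}\ \sum_{i=1}^n X_{i,\pi(i)}\,,
\]
where the $X_{i,j}$ are independent and exponentially distributed with mean $1$. We study its moments $\EE[C_n^p]$ and its cumulants $\kappa_p(C_n)$, the latter defined by
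\[
 \log\EE[e^{tC_n}]=\sum_{p\geq1}\kappa_p(C_n)\frac{t^p}{p!}\,.
\]
The answers will be given through the multiple harmonic sums
\[
 \zeta_n(\kk)=\zeta_n(k_1,\ldots,k_d)\coloneqq\sum_{1\leq m_1<\cdots<m_d\leq n}\frac{1}{m_1^{k_1}\cdots m_d^{k_d}}\,,\qquad \zeta_n(\emptyset)\coloneqq1\,,
\]
of depth $d$ and weight $|\kk|=k_1+\cdots+k_d$. When $k_d\geq2$, the limit as $n\to\infty$ is the multiple zeta value (MZV) $\zeta(\kk)$. We put $\zeta(\emptyset)=1$. \medskip

Zeta values entered the subject with the prediction $\EE[C_n]\to\zeta(2)$ of M\'ezard and Parisi \cite{MP}, which Aldous \cite{Aldous} proved. Parisi \cite{Parisi} conjectured the exact formula
\begin{equation}\label{eq:mean}
 \kappa_1(C_n)=\zeta_n(2)\,,
\end{equation}
established independently by Linusson and W\"astlund \cite{LW} and by Nair, Prabhakar and Sharma \cite{NPS}. W\"astlund \cite{W05,W10} then described all moments by an urn process, and evaluated the variance as
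\begin{equation}\label{eq:var}
 \kappa_2(C_n)=5\zeta_n(4)-2\zeta_n(2)^2-\frac{4\zeta_n(3)}{n+1}\ \sim\ \frac{4\zeta(2)-4\zeta(3)}{n}\,.
\end{equation}
(See \cite{MPS} for a replica calculation of the fluctuations in a related model.)

More recently, W\"astlund \cite{W26} found a recursion which computes $\EE[e^{tC_n}]$ for any given $n$. In \cite[\S1.4]{W26} he states the expectation that $\kappa_p(C_n)$ is of order $n^{1-p}$ for every $p$, and predicts that
\begin{equation}\label{eq:pred}
 \kappa_3(C_n)\sim\frac{24\zeta(2)-48\zeta(3)+18\zeta(4)+48\zeta(5)-24\zeta(2)\zeta(3)}{n^2}\,,
\end{equation}
on the basis of a calculation in which some terms were discarded without estimates. The central limit theorem for $C_n$, also conjectured there, has since been proved by Mordant \cite{Mordant}. \medskip

Our aim is to show that \eqref{eq:mean} and \eqref{eq:var} begin an infinite sequence of such formulae. For every $p$ we obtain an identity
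\[
 \kappa_p(C_n)=\sum_{\substack{|\kk|\leq2p\\ k_i\geq2}}R_{\kk}(n)\,\zeta_n(\kk)\,,\qquad R_\kk\in\Q(n)\,,
\]
valid for all $n\geq1$. We also prove that $n^{p-1}\kappa_p(C_n)$ converges, and that the limit and all finite size corrections to it are rational combinations of MZV's. The method is to write the moments as nested sums in which $n$ occurs both in the range and in the summand, and then to find first order recurrences in $n$ by telescoping, in the manner of Wilf and Zeilberger \cite{WZ}.

Nested sums of this kind are discrete versions of the iterated integrals for MZV's, as in the work of Maesaka, Seki and Watanabe \cite{MSW}. Two later papers are close to our argument. Hirose, Maesaka, Seki and Watanabe \cite{HMSW} used difference equations to remove the arguments $1$ from certain modified harmonic sums. Hirose \cite{Hirose} studied iterated $q$-integrals whose poles are shifted according to the word, and we use the $q\to1$ form of his difference formula. Remark \ref{rem:compare} gives a more precise comparison. \medskip

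Section \ref{sec:prelim} collects the tools: a Dyck path formula for the moments, a summation lemma, and three telescoping relations. In Section \ref{sec:known} we try these on the known formulae \eqref{eq:mean} and \eqref{eq:var}. Section \ref{sec:moments} treats moments of every order (Theorem \ref{thm:exact}), and Section \ref{sec:cumulants} the asymptotic expansion of the cumulants (Theorem \ref{thm:asym}). In Section \ref{sec:third} we evaluate $\kappa_3(C_n)$ explicitly (Theorem \ref{thm:third}) and deduce \eqref{eq:pred}.

\section{Preliminaries}\label{sec:prelim}

The only probabilistic input we need is W\"astlund's recursion. We first turn it into a nested sum, and then set up the algebra needed to evaluate such sums.

\subsection{The moments as sums over Dyck paths}

Fix $n\geq1$. W\"astlund \cite[\S2.3, proved in \S3]{W26} constructs rational functions $F_k^{(h)}(t)$ for $0\leq h\leq k\leq n$ (his $F^{(h)}_{k,n,k}$), such that $F_0^{(0)}=1$, $F_n^{(0)}=\EE[e^{tC_n}]$, and for $1\leq h\leq k$
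\begin{equation}\label{eq:W}
\begin{aligned}
 \Bigl(1-\frac{ht}{(n-k+h)k}\Bigr)F_k^{(h)}&=\frac{F_{k-1}^{(h-1)}}{n-k+h}+\frac{(h+1)t}{k}F_k^{(h+1)}+F_{k-1}^{(h)}\,,\\
 F_k^{(0)}&=\frac tkF_k^{(1)}+F_{k-1}^{(0)}\,.
\end{aligned}
\end{equation}
Here $F_k^{(h)}$ is read as $0$ when $h>k$.

By a \emph{timed path} we mean a finite sequence of up and down steps, starting at height $0$ and never going below it, together with integer times $0\leq j_1\leq j_2\leq\cdots\leq n-1$ for its steps. We require $j_l<j_{l+1}$ whenever steps $l$ and $l+1$ both go down. The weight of a timed path is the product of the factors
\[
 \frac1{n-j}\quad\text{for an up step at time $j$}\,,\qquad
 \frac{h}{j+h}\quad\text{for a down step from height $h$ at time $j$}\,.
\]

\begin{proposition}\label{prop:paths}
The number $\EE[C_n^p]/p!$ is the total weight of the timed paths with $2p$ steps which end at height $0$.
\end{proposition}

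\begin{proof}
Give every down step an extra factor $t$. Let $Y_j(h)\in\Q[[t]]$ be the total weight of the timed paths which end at height $h$ and use only times ${\leq}\,j$. Let $V_j(h)$ be the contribution of those which do not end with a down step at time $j$. Thus $Y_{-1}(h)=\delta_{h,0}$ and $Y_j(-1)=0$. Removing the last step shows that, for $0\leq j\leq n-1$,
\begin{equation}\label{eq:VY}
 Y_j(h)=V_j(h)+\frac{(h+1)t}{j+h+1}V_j(h+1)\,,\qquad
 V_j(h)=Y_{j-1}(h)+\frac{Y_j(h-1)}{n-j}\,.
\end{equation}
Substituting the first equation into the second gives \eqref{eq:W} with $k=j+h$ and with $V_j(h)$ in place of $F^{(h)}_{j+h}$. By induction on $j$, and then on $h$, we get $V_j(h)=F_{j+h}^{(h)}$ whenever $j+h\leq n$. Hence
\begin{equation}\label{eq:last}
 \EE[e^{tC_n}]=V_{n-1}(0)+\frac tnV_{n-1}(1)=Y_{n-1}(0)\,.\qedhere
\end{equation}
\end{proof}

\subsection{Summation of multiple harmonic sums}

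Let $\cA_r$ be the space of sequences, defined for all $n\geq1$, of the form
\begin{equation}\label{eq:form}
 f(n)=\sum_{|\kk|\leq r}R_\kk(n)\zeta_n(\kk)\,,
\end{equation}
where $R_\kk\in\Q(n)$ is bounded at infinity and has poles only at $0,-1,-2,\ldots$, each of order at most $r-|\kk|$. Define $\cB_r$ in the same way, with three changes: only indices with all $k_i\geq2$ may occur, the poles may lie at any integers, and sequences which agree for large $n$ are identified. Write $\cA_r^{(i)}$ and $\cB_r^{(i)}$ for the subspaces in which every $R_\kk$ is $O(n^{-i})$. The stuffle product gives
\[
 \cA_r^{(i)}\cA_{r'}^{(i')}\subset\cA_{r+r'}^{(i+i')}\,,\qquad
 \cB_r^{(i)}\cB_{r'}^{(i')}\subset\cB_{r+r'}^{(i+i')}\,.
\]
Put $\Delta f(n)=f(n+1)-f(n)$. The next lemma is of a standard type in symbolic summation (cf.\ \cite{AS}); we prove the form that we need.

\begin{lemma}\label{lem:sum}
\leavevmode
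\begin{enumerate}
\item[(a)] The spaces $\cA_r^{(i)}$ are stable under $n\mapsto n+1$, and the spaces $\cB_r^{(i)}$ under $n\mapsto n\pm1$.
\item[(b)] We have $f\in\cA_r$ if and only if $\Delta f\in\cA_r^{(1)}$, and $f\in\cB_r$ if and only if $\Delta f\in\cB_r^{(2)}$. Here $f$ is any sequence of rational numbers.
\item[(c)] If a finite sum $\sum R_\kk(n)\zeta_n(\kk)$ with $R_\kk\in\Q(n)$ vanishes for all large $n$, then every $R_\kk$ is $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\kk^-=(k_1,\ldots,k_{d-1})$. Part (a) and the forward implications in (b) follow from
\[
 \Delta\zeta_n(\kk)=(n+1)^{-k_d}\zeta_n(\kk^-)\,.
\]
For the converses, consider a term $R(n)\zeta_n(\kk)$ of $\Delta f$. By partial fractions,
\[
 R(n)=\sum_{e=1}^{r-|\kk|}\frac{\lambda_e}{(n+1)^{e}}+\Delta Q(n)\,,
\]
where $Q=O(1/n)$ obeys the same conditions on poles as $R$. If $R=O(n^{-2})$, then $\lambda_1=0$. Now
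\[
 R(n)\zeta_n(\kk)=\Delta\Bigl(\sum_e\lambda_e\zeta_n(\kk,e)+Q(n)\zeta_n(\kk)\Bigr)-\frac{Q(n+1)}{(n+1)^{k_d}}\zeta_n(\kk^-)\,,
\]
where the last term is absent if $\kk=\emptyset$. Induction on the depth proves (b).

For (c), take a non-trivial relation whose largest depth $d$ is minimal, and which has the fewest terms of that depth. Clearly $d\geq1$. Normalise one coefficient of depth $d$, say $R_\kk$, to be $1$. Applying $\Delta$ gives a smaller relation, which must be trivial. So all coefficients of depth $d$ are constant, and
\[
 \Delta R_{\kk^-}(n)=-\sum_e R_{(\kk^-,e)}\,(n+1)^{-e}\,.
\]
The right hand side has exactly one pole, which is impossible for the difference of a rational function.
\end{proof}

\subsection{Telescoping for nested sums}

A \emph{chain} is a sequence $c=(c_1,\ldots,c_r)$ of symbols $\alpha_a$ and $\beta_b$, whose subscripts are positive integers. At \emph{level} $N\geq0$ we put
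\[
 \alpha_a(i)=\frac1{i+a}\,,\qquad\beta_b(i)=\frac1{N-i+b}\,,\qquad
 J_N(c)\coloneqq\sum_{0\leq i_1\leq\cdots\leq i_r\leq N}c_1(i_1)\cdots c_r(i_r)\,.
\]
The empty chain has $J_N=1$. For $r\geq1$ and $N<0$ we put $J_N(c)=0$.

For $0\leq h\leq r$, let $c^{[h]}$ be obtained by adding $1$ to the subscript of every $\beta$ in a position ${\leq}\,h$, and of every $\alpha$ in a position ${>}\,h$. Call $h$ a \emph{junction} if one of the positions $h,h+1$ carries an $\alpha$ and the other a $\beta$. For this purpose position $0$ counts as an $\alpha$, and position $r+1$ as a $\beta$. Write $c\setminus l$ for $c$ with $c_l$ deleted. The following is the additive form of the $q$-difference formula in \cite[\S2]{Hirose}.

\begin{lemma}\label{lem:cut}
Let $r\geq1$ and $N\geq0$, and let $h$ be a junction of $c$. Then $J_N(c)=J_{N-1}(c^{[h]})+E_N(c,h)$, where
\[
 E_N(c,h)=\begin{dcases}
 \frac{J_N(c\setminus 1)}{N+b}&\text{if $h=0$ and $c_1=\beta_b$}\,,\\
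 \frac{J_N(c\setminus h)+J_N(c\setminus(h+1))}{N+a+b}&\text{if $0<h<r$ and $\{c_h,c_{h+1}\}=\{\alpha_a,\beta_b\}$}\,,\\
 \frac{J_N(c\setminus r)}{N+a}&\text{if $h=r$ and $c_r=\alpha_a$}\,.
 \end{dcases}
\]
\end{lemma}

\begin{proof}
Put $i_0=0$ and $i_{r+1}=N$. The terms with $i_h<i_{h+1}$ give $J_{N-1}(c^{[h]})$, after subtracting $1$ from $i_{h+1},\ldots,i_{r+1}$. The terms with $i_h=i_{h+1}$ give $E_N(c,h)$, since $\alpha_a(i)\beta_b(i)=(\alpha_a(i)+\beta_b(i))/(N+a+b)$.
\end{proof}

The chains which matter to us are encoded by words in the \emph{up letters} $\s U,\s u$ and the \emph{down letters} $\s D,\s d$. Capital letters are called \emph{marked}. A \emph{block} is a maximal run of up letters or of down letters. A word is \emph{admissible} if its first block contains a $\s U$ and its last block contains a $\s D$. To an admissible word $w$ we attach a chain as follows:
\begin{itemize}
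\item a down letter becomes $\alpha_a$, where $a$ is the number of $\s U$'s to its left;
\item an up letter becomes $\beta_b$, where $b$ is the number of $\s D$'s to its right.
\end{itemize}
We write $[w]_N$ for $J_N$ of this chain. For example $[\s{UUdD}]_N=J_N(\beta_1,\beta_1,\alpha_2,\alpha_2)$. Permuting the letters inside a block does not change the chain, and we do so freely. The substitution $i\mapsto N-i$ shows that $[w]_N$ is unchanged on passing to the \emph{mirror image} of $w$, obtained by reversing $w$ and exchanging up with down.

\begin{lemma}\label{lem:moves}
Let $a$ be the number of $\s U$'s in the word $x$, and $b$ the number of $\s D$'s in the word $y$. Whenever the word on the left is admissible and the denominator is non-zero, we have
\begin{align}
 [x\,\s{ud}\,y]_N&=[x\,\s{UD}\,y]_{N-1}+\frac{[x\,\s u\,y]_N+[x\,\s d\,y]_N}{N+a+b}\,,\label{eq:m1}\\
 [\s u\,y]_N&=[\s U\,y]_{N-1}+\frac{[y]_N}{N+b}\,,\label{eq:m2}\\
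 [\s{Ud}\,y]_N&=[\s{UD}\,y]_N+\frac{[\s U\,y]_N}{N+b+1}\,.\label{eq:m3}
\end{align}
Equation \eqref{eq:m1} also holds with $\s{du},\s{DU}$ in place of $\s{ud},\s{UD}$. The mirror images of \eqref{eq:m2} and \eqref{eq:m3} hold at the right hand end of a word. All words which occur are admissible.
\end{lemma}

\begin{proof}
Marking or deleting an unmarked letter preserves admissibility. For $N<0$ all terms vanish, so let $N\geq0$. Equations \eqref{eq:m1} and \eqref{eq:m2} are cases of Lemma \ref{lem:cut}: marking the displayed letters changes $c$ into $c^{[h]}$, while deleting an unmarked letter leaves the other subscripts alone. For \eqref{eq:m3}, the sum over $i_1$ in $[\s{Ud}\,y]_N-[\s{UD}\,y]_N$ telescopes, and
\[
 \frac1{i_2+1}\sum_{i_1=0}^{i_2}\Bigl(\frac1{N-i_1+b}-\frac1{N-i_1+b+1}\Bigr)=\frac1{N+b+1}\cdot\frac1{N-i_2+b}\,.\qedhere
\]
\end{proof}

Now let $\gamma$ be a Dyck path with $2p$ steps and $s(\gamma)$ peaks. Let $m(\gamma)$ be the product of the heights from which its down steps start. Let $w_\gamma$ be the word of its steps, with every letter marked except for the two letters at each valley.

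\begin{proposition}\label{prop:words}
For all $n,p\geq1$,
\[
 \frac{\EE[C_n^p]}{p!}=\sum_\gamma m(\gamma)\,[w_\gamma]_{n-1-p+s(\gamma)}\,.
\]
\end{proposition}

\begin{proof}
Let the runs of $\gamma$ have lengths $p_1,q_1,\ldots,p_s,q_s$. In Proposition \ref{prop:paths} put $j_l=i_l+\delta_l$, where $\delta_l$ counts the pairs of consecutive down steps among the first $l$ steps. The conditions on the times become $0\leq i_1\leq\cdots\leq i_{2p}\leq N$, with $N=n-1-(p-s)$. For a step in the $e$-th ascending run,
\[
 n-j_l=N-i_l+(q_e+\cdots+q_s)-(s-e)\,.
\]
For a step from height $h$ in the $e$-th descending run,
\[
 j_l+h=i_l+(p_1+\cdots+p_e)-(e-1)\,.
\]
These are exactly the denominators attached to $w_\gamma$.
\end{proof}

\section{Examples: the known formulae for the mean and the variance}\label{sec:known}

We first recover \eqref{eq:mean} and \eqref{eq:var}. The calculation shows the pattern of the general proof, and supplies values needed in Section \ref{sec:third}. Throughout $n\geq1$, and we abbreviate
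\[
 \langle w\rangle_i=[w]_{n-i}\,,\qquad z_{k_1\cdots k_d}=\zeta_n(k_1,\ldots,k_d)\,,\qquad
 \theta=\frac1n-\frac1{n+1}\,,\qquad\nabla f(n)=f(n)-f(n-1)\,.
\]
For $i\geq1$ the sequence $\langle w\rangle_i$ vanishes at $n=0$, so it is determined by $\nabla\langle w\rangle_i=\langle w\rangle_i-\langle w\rangle_{i+1}$. Most of our recurrences are solved by the rule
\begin{equation}\label{eq:rule}
 \nabla\Bigl(\zeta_n(k_1,\ldots,k_{d-1},k_d+1)-\frac{\zeta_n(\kk)}{n+1}\Bigr)=\theta\,\zeta_n(\kk)\,.
\end{equation}

\subsection{Example $\EE[C_n]$}

We have $\EE[C_n]=[\s{UD}]_{n-1}$. In $[\s{UD}]_n-[\s{UD}]_{n-1}$, the new terms with $i_2=n$ contribute $\zeta_{n+1}(1)/(n+1)$. The other terms telescope in $i_1$, as in the proof of \eqref{eq:m3}, and contribute $-\zeta_n(1)/(n+1)$. The total is $(n+1)^{-2}$. Hence $\w{UD}1=z_2$, which is \eqref{eq:mean}.

\subsection{Example $\EE[C_n^2]$}

The idea is to mark the letters of one word in two different ways, which arrive at the same word at adjacent levels. For $r\geq1$, Equation \eqref{eq:m3} and the mirror image of \eqref{eq:m2} give
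\[
 \langle\s{Ud}^r\s D\rangle_1=\langle\s{Ud}^{r-1}\s{DD}\rangle_1+\frac{\langle\s{Ud}^{r-1}\s D\rangle_1}{n+1}
 =\langle\s{Ud}^{r-1}\s{DD}\rangle_2+\frac{\langle\s{Ud}^{r-1}\s D\rangle_1}{n}\,.
\]
By \eqref{eq:rule} and induction on $r$,
\begin{equation}\label{eq:tab1}
 \langle\s{Ud}^r\s D\rangle_1=z_{r+2}\,,\qquad
 \langle\s{Ud}^{r-1}\s{DD}\rangle_1=z_{r+2}-\frac{z_{r+1}}{n+1}\,,\qquad
 \langle\s{Ud}^{r-1}\s{DD}\rangle_2=z_{r+2}-\frac{z_{r+1}}{n}\,.
\end{equation}
Next apply to $\s{UudD}$ either \eqref{eq:m1}, or \eqref{eq:m2} at both ends:
\[
 \w{UudD}1=\w{UUDD}2+\frac{2z_3}{n+1}=\w{UUdD}2+\frac{z_3}n\,,\qquad
 \w{UUdD}2=\w{UUDD}3+\frac{\w{UUD}2}{n}\,.
\]
So $\nabla\w{UUDD}2=2\theta z_3-z_2/n^2$, and
\begin{equation}\label{eq:tab2}
 \w{UUDD}2=z_4-z_{22}-\frac{2z_3}{n+1}\,,\qquad
 \w{UudD}1=z_4-z_{22}\,,\qquad
 \w{UUdD}2=z_4-z_{22}-\frac{z_3}n\,.
\end{equation}
Finally apply to $\s{UduD}$ either \eqref{eq:m1}, or \eqref{eq:m3} at both ends:
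\[
 \w{UduD}1=\w{UDUD}2+\frac{2z_3}{n+1}=\w{UDuD}1+\frac{z_3}{n+1}\,,\qquad
 \w{UDuD}1=\w{UDUD}1+\frac{\w{UDD}1}{n+1}\,.
\]
So $\nabla\w{UDUD}1=z_2/(n+1)^2$, and
\begin{equation}\label{eq:tab3}
 \w{UDUD}2=z_{22}\,,\qquad
 \w{UDuD}1=z_{22}+\frac{z_3}{n+1}\,,\qquad
 \w{UduD}1=z_{22}+\frac{2z_3}{n+1}\,.
\end{equation}
Proposition \ref{prop:words} now gives
\begin{equation}\label{eq:second}
 \tfrac12\EE[C_n^2]=\w{UduD}1+2\w{UUDD}2=2z_4-z_{22}-\frac{2z_3}{n+1}\,.
\end{equation}
Since $z_2^2=2z_{22}+z_4$, this is equivalent to \eqref{eq:var}.

\section{Results on the moments of every order}\label{sec:moments}

In this section we show that the calculation above can be completed for every $p$.

\begin{theorem}\label{thm:exact}
For every $p\geq1$ there are unique rational functions $R_{p,\kk}\in\Q(n)$ such that, for all $n\geq1$,
\[
 \EE[C_n^p]=\sum_{\substack{|\kk|\leq2p\\ k_i\geq2}}R_{p,\kk}(n)\,\zeta_n(\kk)\,.
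\]
Each $R_{p,\kk}$ is bounded at infinity. Its poles lie among $0,-1,-2,\ldots$ and have order at most $2p-|\kk|$. The same statements hold for the cumulant $\kappa_p(C_n)$.
\end{theorem}

The proof has two steps. The first gives a formula for all $n\geq1$, possibly with some arguments $k_i=1$. The second shows that these do not occur.

\begin{proposition}\label{prop:A}
For every chain $c$ of length $r$, the sequence $n\mapsto J_{n-1}(c)$ lies in $\cA_r$.
\end{proposition}

\begin{proof}
We use induction on $r$, the case $r=0$ being clear. By the inductive hypothesis, $E_{n-1}(c,h)$ and $E_n(c,h)$ lie in $\cA_r^{(1)}$ for every chain $c$ of length $r$ and every junction $h$.

Consider a maximal run of $\beta$'s which is followed by an $\alpha$. It lies between two junctions $h<h'$. Let $c^+$ be obtained by adding $1$ to all subscripts in this run. Then $(c^+)^{[h]}=c^{[h']}$, so Lemma \ref{lem:cut} gives
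\[
 J_{n-1}(c^+)-J_{n-1}(c)=E_{n-1}(c^+,h)-E_{n-1}(c,h')\in\cA_r^{(1)}\,.
\]
Now let $h$ be the last junction of $c$. Then $c^{[h]}$ results from performing this operation once on each such run. Therefore
\[
 J_n(c)-J_{n-1}(c)=\bigl(J_{n-1}(c^{[h]})-J_{n-1}(c)\bigr)+E_n(c,h)\in\cA_r^{(1)}\,,
\]
and Lemma \ref{lem:sum}(b) applies.
\end{proof}

The \emph{shape} of a word is the word with its marks forgotten.

\begin{proposition}\label{prop:B}
For every admissible word $w$ of length $r$, the sequence $n\mapsto[w]_n$ lies in $\cB_r$. Its class modulo $\cB_r^{(1)}$ depends only on the shape of $w$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:sum}, shifting $n$ preserves $\cB_r$ and acts trivially modulo $\cB_r^{(1)}$. We use induction on $r$. For $r=2$ the only word is $\s{UD}$, and $[\s{UD}]_n=\zeta_{n+1}(2)$.

Fix a shape of length $r\geq3$, with $2s$ blocks. Call a block \emph{rigid} if it is the first or last block and has length $1$, and \emph{free} otherwise. Let $\rho\in\{0,1,2\}$ be the number of rigid blocks; as $r\geq3$, we have $\rho\leq s$. An admissible word of this shape is determined, up to permutations inside blocks, by the numbers $\sigma_1,\ldots,\sigma_M$ of unmarked letters in its $M=2s-\rho$ free blocks. Each $\sigma_i$ ranges independently over an interval of integers which begins with $0,1$.

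Number the boundaries of the blocks $0,1,\ldots,2s$, including the two ends of the word. Lemma \ref{lem:moves} provides the following \emph{moves}.
\begin{itemize}
\item Between two free blocks we have \eqref{eq:m1}, which lowers the level by $1$.
\item Between a free block and an end of the word we have \eqref{eq:m2}, which lowers the level by $1$.
\item Between a free block and a rigid block we have \eqref{eq:m3}, which keeps the level.
\end{itemize}
A move lowers $\sigma_i$ by $1$ for each adjacent free block. For each such block it produces, at level $N$, one error term $[w']_N/(N+c)$. Here $c$ is an integer, and the shape of $w'$ is obtained by deleting a letter from that block. By induction, every error term lies in $\cB_r^{(1)}$.

Let $w_0$ be the word with all $\sigma_i=0$, and $w_1$ the word with all $\sigma_i=1$. Every free block has one even and one odd boundary. So the moves at the even boundaries together turn $w_1$ into $w_0$, and so do the moves at the odd boundaries. The first route lowers the level by $s+1-\rho$, and the second by $s-\rho$. Starting both routes at level $n+s+1-\rho$ and subtracting, we obtain
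\[
 [w_0]_{n+1}-[w_0]_n=\sum_{i=1}^M\Bigl(\frac{f_i(n)}{n+c_i}-\frac{g_i(n)}{n+c_i'}\Bigr)\,.
\]
Here $f_i$ and $g_i$ are shifts of the sequences attached to two words of length $r-1$ and of the same shape. By induction $g_i\in\cB_{r-1}$ and $f_i-g_i\in\cB_{r-1}^{(1)}$. The $i$-th summand therefore equals
\[
 \frac{f_i-g_i}{n+c_i}+g_i\Bigl(\frac1{n+c_i}-\frac1{n+c_i'}\Bigr)\in\cB_r^{(2)}\,.
\]
Lemma \ref{lem:sum}(b) shows that $[w_0]_n\in\cB_r$.

It remains to join any other word of this shape to $w_0$ by moves, used forwards or backwards, since these do not change the class modulo $\cB_r^{(1)}$. Let $i$ be least with $\sigma_i>0$.
\begin{itemize}
\item If $i=1$, use the move at the left boundary of the first free block.
\item If $i=2$, use that move backwards, and then the move between the free blocks $1$ and $2$.
\item If $i\geq3$, use the move between $i-2$ and $i-1$ backwards, and then the move between $i-1$ and $i$.
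\end{itemize}
The backward moves only change entries from $0$ to $1$, so they are allowed. In each case $\sum i\sigma_i$ decreases, so we eventually reach $w_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
In Proposition \ref{prop:paths}, write each condition $j_l<j_{l+1}$ as the difference of the conditions $j_l\leq j_{l+1}$ and $j_l=j_{l+1}$. Down steps in one run start from distinct heights. Hence a product of their weights at a common time $j$ is a rational combination of terms $1/(j+h)$ with $h\geq1$. So $\EE[C_n^p]$ is a rational combination of sums $J_{n-1}(c)$ of length at most $2p$, and it lies in $\cA_{2p}$ by Proposition \ref{prop:A}.

By Propositions \ref{prop:words} and \ref{prop:B} it also lies in $\cB_{2p}$. Lemma \ref{lem:sum}(c) shows that the two expressions of the form \eqref{eq:form} coincide, and gives uniqueness. Finally, $\kappa_p$ is a rational combination of products of moments whose orders add up to $p$, so it too lies in $\cA_{2p}$ and in $\cB_{2p}$.
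\end{proof}

\begin{remark}[Comparison with earlier work]\label{rem:compare}
For a fully marked word $w$, the sum $[w]_N$ is, up to normalisation, the $q\to1$ limit of one of the sums $Z_{N,q}$ in \cite[\S4.2]{Hirose}. For these words Proposition \ref{prop:B} is a close relative of the theorem of \cite{HMSW}, and we claim no novelty in that case. The unmarked letters are forced on us by the valleys of the Dyck paths. They also make the family closed under the moves, which keeps the induction short.
\end{remark}

\section{Results on the asymptotic expansion of the cumulants}\label{sec:cumulants}

We now let $n\to\infty$. Write $\mathcal Z_{\leq r}$ for the $\Q$-span of the numbers $\zeta(\kk)$ with $|\kk|\leq r$ and all $k_i\geq2$.

\begin{theorem}\label{thm:asym}
For every $p\geq2$ there is a complete asymptotic expansion
\[
 \kappa_p(C_n)\sim\frac{c_{p,0}}{n^{p-1}}+\frac{c_{p,1}}{n^{p}}+\frac{c_{p,2}}{n^{p+1}}+\cdots\,,\qquad c_{p,e}\in\mathcal Z_{\leq2p-1}\,.
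\]
With $c_{1,0}=\zeta(2)$, the leading coefficients have the formal generating series
\begin{equation}\label{eq:gen}
 \sum_{p\geq1}c_{p,0}\frac{\tau^p}{p!}=\int_0^1\log\Bigl(1+\frac{\tau}{x}\,\partial_\xi S(x;0,\tau)\Bigr)\,\mathrm dx\,.
\end{equation}
Here $S(x;\xi,\tau)=\sum_{r+s\geq1}S_{rs}(x)\xi^r\tau^s$ is the unique solution of
\begin{equation}\label{eq:HJ}
 \partial_xS=-\log\Bigl(1-\frac{\xi}{1-x}-\frac{\tau\,\partial_\xi S}{x+(\xi+\tau)\,\partial_\xi S}\Bigr)
\end{equation}
whose coefficients $S_{rs}$ are holomorphic for $|x|<1$ and vanish at $x=0$.
\end{theorem}

Order the pairs $(r,s)$ first by $r+s$ and then by $s$. The coefficient of $\xi^r\tau^s$ on the right of \eqref{eq:HJ} is a polynomial in $1/(1-x)$ and the quotients $S_{r's'}(x)/x$ for earlier pairs. So $S$ exists, is unique, and is found by successive integrations.

\begin{example}
With $L=-\log(1-x)$ one finds $S_{10}=L$ and $S_{11}=L+L^2/x-L^2/2-\Li_2(x)$. Hence
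\[
 c_{1,0}=\int_0^1\frac{L}{x}\,\mathrm dx=\zeta(2)\,,\qquad
 c_{2,0}=\int_0^1\Bigl(\frac{2S_{11}}{x}-\frac{L^2}{x^2}\Bigr)\mathrm dx=4\zeta(2)-4\zeta(3)\,,
\]
in agreement with \eqref{eq:mean} and \eqref{eq:var}.
\end{example}

\begin{remark}
For $p\geq3$, the $p$-th cumulant of $\sqrt n\,(C_n-\zeta(2))$ is $O(n^{1-p/2})$. So Theorem \ref{thm:asym} also gives another proof of the central limit theorem \cite{Mordant} for exponential costs.
\end{remark}

The existence of an expansion will follow quickly from Theorem \ref{thm:exact}. The cancellation of its first $p-1$ terms needs a separate argument, which we give first.

\begin{lemma}\label{lem:limit}
For each $p\geq1$ the sequence $n^{p-1}\kappa_p(C_n)$ converges, and the limits are given by \eqref{eq:gen}.
\end{lemma}

\begin{proof}
With $V_j(h)$ as in \eqref{eq:VY}, put $t=n\tau$ and $\eta=\xi+\tau$. For $0\leq j\leq n-1$ define
\[
 \mathcal V_j=\sum_{h\geq0}V_j(h)(n\xi)^h\,,\qquad a_j=1-\frac jn\,,\qquad \ell_j=1-\log a_j\,.
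\]
The first equation in \eqref{eq:VY} says that
\[
 \sum_{h\geq0}(j+h+1)Y_j(h)(n\xi)^h=(j+1+\eta\partial_\xi)\mathcal V_j\,.
\]
Multiplying the second by $(j+h)(n\xi)^h$ and summing over $h$, we get for $j\geq1$
\[
 (j+\xi\partial_\xi)\mathcal V_j=(j+\eta\partial_\xi)\mathcal V_{j-1}+\frac{\xi}{a_j}(j+1+\eta\partial_\xi)\mathcal V_j\,.
\]
Also $\mathcal V_0=(1-\tau)/(1-\tau-\xi)$, independently of $n$. Write $\log\mathcal V_j=\sum v_{rs}(j)\xi^r\tau^s$ and $X_j=\partial_\xi\log\mathcal V_j$. Then
\begin{equation}\label{eq:logrec}
 \log\frac{\mathcal V_j}{\mathcal V_{j-1}}=\log\Bigl(1+\frac{\eta X_{j-1}}j\Bigr)
 -\log\Bigl(1+\frac{\xi X_j}j-\frac\xi{a_j}\Bigl(1+\frac1j+\frac{\eta X_j}j\Bigr)\Bigr)\,.
\end{equation}
Take the coefficient of $\xi^r\tau^s$, and move the contribution of the linear term $\xi(X_{j-1}-X_j)/j$ to the left. This gives
\begin{equation}\label{eq:coef}
 \Bigl(1+\frac rj\Bigr)\bigl(v_{rs}(j)-v_{rs}(j-1)\bigr)=G_{rs}(j)\,.
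\end{equation}
Here $G_{rs}(j)$ is a fixed polynomial in $1/j$, $1/a_j$ and the quantities $v_{r's'}(j)/j$ and $v_{r's'}(j-1)/j$, where $r'\geq1$ and $(r',s')$ precedes $(r,s)$. Give $1/j$ degree $0$, give $1/a_j$ degree $1$, and give $v_{r's'}$ degree $r'-1$. In \eqref{eq:logrec} each of these is accompanied by at least that power of $\xi$. So every monomial of $G_{rs}$ has degree at most $r$.

We claim that for $r\geq1$ there is a $K=K(r,s)$ such that, uniformly for $0\leq j\leq n-1$,
\begin{equation}\label{eq:bound}
 v_{rs}(j)=O\bigl((j+1)\,a_j^{1-r}\,\ell_j^K\bigr)\,.
\end{equation}
Assume this for the earlier pairs. Since $a_j\leq a_{j-1}\leq1$, the bound on degrees gives $G_{rs}(j)=O(a_j^{-r}\ell_j^{K'})$ for some $K'$. Moreover
\[
 \sum_{i=0}^j\frac1{a_i}\leq2(j+1)\ell_j\,.
\]
Indeed, for $j\leq n/2$ each term is at most $2$, and for $j>n/2$ the sum is at most $n\ell_j$. Summing \eqref{eq:coef} now proves \eqref{eq:bound}.

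We next claim that $v_{rs}(j)/n\to S_{rs}(x)$ whenever $r\geq1$ and $j/n\to x\in(0,1)$. We have
\[
 \frac{v_{rs}(j)}n=\frac{v_{rs}(0)}n+\int_0^{j/n}\frac{G_{rs}(\lceil ny\rceil)}{1+r/\lceil ny\rceil}\,\mathrm dy\,,
\]
and the integrand is uniformly bounded by the estimate just proved. By induction, its pointwise limit is the coefficient of $\xi^r\tau^s$ in
\[
 \log\Bigl(1+\frac{\eta\,\partial_\xi S}y\Bigr)-\log\Bigl(1+\frac{\xi\,\partial_\xi S}y-\frac\xi{1-y}\Bigl(1+\frac{\eta\,\partial_\xi S}y\Bigr)\Bigr)\,.
\]
This is the right hand side of \eqref{eq:HJ} at the point $y$, so bounded convergence proves the claim.

Finally, \eqref{eq:logrec} at $\xi=0$ and \eqref{eq:last} give
\[
 \sum_{p\geq1}n^{p-1}\kappa_p(C_n)\frac{\tau^p}{p!}=\frac1n\sum_{j=1}^n\log\Bigl(1+\frac{\tau X_{j-1}|_{\xi=0}}{j}\Bigr)\,.
\]
By \eqref{eq:bound} with $r=1$, the coefficient of $\tau^p$ in the $j$-th summand is $O(\ell_{j-1}^K)$ for some $K$. For $j=\lceil ny\rceil$ we have $\ell_{j-1}\leq1-\log(1-y)$, and every power of this function is integrable on $(0,1)$. Dominated convergence gives \eqref{eq:gen}.
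\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:asym}]
Let $\kk$ be a non-empty index with all $k_i\geq2$. Then
\begin{equation}\label{eq:tail}
 \zeta_n(\kk)=\zeta(\kk)-\sum_{m>n}\frac{\zeta_{m-1}(\kk^-)}{m^{k_d}}\,.
\end{equation}
For each integer $e\geq2$, the tail $\sum_{m>n}m^{-e}$ has an asymptotic expansion in $n^{-1}\Q[[n^{-1}]]$, by Euler--Maclaurin summation. By induction on the depth, $\zeta_n(\kk)$ therefore has an expansion in powers of $1/n$. Its constant term is $\zeta(\kk)$, and its other coefficients lie in $\mathcal Z_{\leq|\kk|-2}$.

Insert these expansions into Theorem \ref{thm:exact}, and note that $R_{p,\kk}$ is constant when $|\kk|=2p$. We obtain an expansion of $\kappa_p(C_n)$ in which every positive power of $1/n$ has its coefficient in $\mathcal Z_{\leq2p-1}$. By Lemma \ref{lem:limit}, the terms before $n^{1-p}$ vanish, and the coefficient of $n^{1-p}$ is given by \eqref{eq:gen}.
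\end{proof}

\section{Results on the third cumulant}\label{sec:third}

We end by making Theorem \ref{thm:exact} explicit in the first new case.

\begin{theorem}\label{thm:third}
For every $n\geq1$,
\begin{align*}
 \kappa_3(C_n)={}&26\zeta_n(6)-12\zeta_n(2,4)-36\zeta_n(4,2)-48\zeta_n(3,3)+48\zeta_n(2,2,2)\\
 &+\frac{24\zeta_n(2,3)+48\zeta_n(3,2)-36\zeta_n(5)}{n+1}+\frac{24\zeta_n(2,2)-30\zeta_n(4)}{(n+1)^2}+\frac{12\zeta_n(3)}{(n+1)^3}\\
 &-\frac{24}{n+2}\Bigl(\zeta_n(5)-\zeta_n(2,3)-\zeta_n(3,2)-\frac{2\zeta_n(4)-\zeta_n(2,2)}{n+1}\Bigr)\,.
\end{align*}
\end{theorem}

For $n=1$ this gives $2$, the third cumulant of an exponential variable. For $n=3$ it gives $0.350866\ldots$, in agreement with the value $8185/23328$ found in \cite[\S2.4]{W26}.

\begin{corollary}
W\"astlund's prediction \eqref{eq:pred} holds, with error $O(n^{-3})$.
\end{corollary}

\begin{proof}
Put $\varepsilon=1/n$. From \eqref{eq:tail} we have, up to $O(\varepsilon^3)$,
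\begin{gather*}
 z_{42}=\zeta(4,2)-\zeta(4)\bigl(\varepsilon-\tfrac12\varepsilon^2\bigr)\,,\qquad
 z_{33}=\zeta(3,3)-\tfrac12\zeta(3)\varepsilon^2\,,\\
 z_{222}=\zeta(2,2,2)-\zeta(2,2)\bigl(\varepsilon-\tfrac12\varepsilon^2\bigr)+\tfrac12\zeta(2)\varepsilon^2\,.
\end{gather*}
Also $z_{32}=\zeta(3,2)-\zeta(3)\varepsilon+O(\varepsilon^2)$. The other sums in Theorem \ref{thm:third} may be replaced by their limits. Put
\[
 \Lambda=24\zeta(2,3)+48\zeta(3,2)-36\zeta(5)\,,\qquad
 \Gamma=\zeta(5)-\zeta(2,3)-\zeta(3,2)=2\zeta(5)-\zeta(2)\zeta(3)\,.
\]
By Theorem \ref{thm:asym} the coefficients of $1$ and $\varepsilon$ vanish. The latter is $36\zeta(4)-48\zeta(2,2)+\Lambda-24\Gamma$, and $\zeta(2,2)=\frac34\zeta(4)$, so $\Lambda=24\Gamma$. The coefficient of $\varepsilon^2$ is then
\[
 24\zeta(2)-48\zeta(3)+24\zeta(2,2)-\Lambda+48\Gamma=24\zeta(2)-48\zeta(3)+18\zeta(4)+24\Gamma\,.\qedhere
\]
\end{proof}

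\begin{proof}[Proof of Theorem \ref{thm:third}]
There are five Dyck paths with six steps, two of which are mirror images of each other. Proposition \ref{prop:words} gives
\begin{equation}\label{eq:five}
 \tfrac16\EE[C_n^3]=6\w{UUUDDD}3+4\w{UUduDD}2+4\w{UUDduD}2+\w{UduduD}1\,.
\end{equation}
We use Lemma \ref{lem:moves}, mirror symmetry and \eqref{eq:tab1}--\eqref{eq:tab3} without further comment. Put
\[
 e=\w{UduD}1=z_{22}+\frac{2z_3}{n+1}\,,\qquad f=2z_4-z_{22}\,,\qquad g=z_5-z_{23}-z_{32}\,.
\]
A sequence written without an argument is evaluated at $n$. \medskip

\noindent\textbf{Words of length five.}
Let $A=\w{UUuDD}2$. Marking $\s{UuudD}$ at its peak, or at both ends, gives
\[
 \w{UuudD}1=A+\frac f{n+1}=A(n-1)+\frac fn-\frac{z_3}{n^2}\,.
\]
So $\nabla A=\theta f-z_3/n^2$. With one more use of \eqref{eq:m2} for the last value, we get
\[
 A=g-\frac f{n+1}\,,\qquad A(n-1)=g-\frac fn+\frac{z_3}{n^2}\,,\qquad
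 \w{UuudD}1=g\,,\qquad\w{UUddD}2=g-\frac{z_4}n\,.
\]

Let $B=\w{UuduD}1$ and $G=\w{UUDUD}2$. Marking at the peak and then at the right, or at the left and then at the valley, gives
\begin{alignat*}{2}
 B&=\w{UUDuD}2+\frac{e+z_4}{n+1}\,,\qquad&\w{UUDuD}2&=G+\frac{z_4-e}{n+1}\,,\\
 B&=\w{UUduD}2+\frac en\,,&\w{UUduD}2&=G(n-1)+\frac{f-2z_3/n}{n+1}\,.
\end{alignat*}
So $\nabla G=\theta z_{22}$, and
\[
 G=z_{23}-\frac{z_{22}}{n+1}\,,\qquad B=z_{23}+\frac f{n+1}\,,\qquad
 \w{UuDUD}2=G(n-1)+\frac{z_{22}}n=z_{23}\,.
\]

Let $H=\w{UdduD}1$. Marking at the valley, or at both ends, gives
\[
 H=\w{UdDUD}2+\frac{e+z_4}{n+1}=\w{UdDUD}1+\frac{z_4+\w{UdUD}1}{n+1}\,.
\]
So $\nabla\w{UdDUD}1=z_3/(n+1)^2$, and
\[
 \w{UdDUD}2=z_{32}\,,\qquad H=z_{32}+\frac{e+z_4}{n+1}\,.
\]

\noindent\textbf{Case $\s{UUUDDD}$.}
Marking $\s{UUudDD}$ at its peak, or at both ends, gives
\[
 \w{UUudDD}2=\w{UUUDDD}3+\frac{2A}{n+2}=\w{UUUDDD}4+\frac{A+\w{UUUDD}3}{n}\,,
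\]
where $\w{UUUDD}3=A-\w{UUDD}2/n$. Hence
\[
 \nabla\w{UUUDDD}3=2A\Bigl(\frac1n-\frac1{n+2}\Bigr)-\frac{\w{UUDD}2}{n^2}\,.
\]
Since $\nabla g=\nabla f/n-z_3/n^2$, the right hand side equals
\[
 \frac{2\nabla g}n-\frac{z_4-z_{22}}{n^2}-\nabla\Bigl(\frac{2g}{n+1}+\frac{2A}{n+2}\Bigr)\,.
\]
Therefore
\begin{equation}\label{eq:w1}
 \w{UUUDDD}3=z_6-z_{24}-z_{42}-2z_{33}+z_{222}-\frac{2g}{n+1}-\frac{2A}{n+2}\,.
\end{equation}

\noindent\textbf{Case $\s{UUduDD}$.}
Let $P=\w{UUDUDD}3$, so that $\w{UUduDD}2=P+2A/(n+2)$. Marking $\s{UududD}$ at both peaks, or at both ends and then at the valley, gives
\[
 \w{UududD}1=P+\frac{B+g+A+\w{UUDuD}2}{n+1}=P(n-1)+\frac{B+\w{UUduD}2}{n}+\frac{2A(n-1)}{n+1}\,.
\]
Define a sequence $K$ by $K(0)=0$ and $\nabla K=(e+z_4-f)/(n+1)^2$; it will cancel in \eqref{eq:five}. The values above give $\nabla P=2\theta z_{23}-z_{22}/n^2+\nabla K$. Hence
\begin{equation}\label{eq:w2}
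 \w{UUduDD}2=z_{24}-z_{222}-\frac{2z_{23}}{n+1}+\frac{2A}{n+2}+K\,.
\end{equation}

\noindent\textbf{Case $\s{UUDduD}$.}
Let $T=\w{UUdDUD}2$, so that $\w{UUDduD}2=T+A/(n+1)$. Marking $\s{UudduD}$ at the first peak and then at the right, or at the left and then at the valley, gives
\[
 \w{UudduD}1=T+\frac{H+B+A}{n+1}=T(n-1)+\frac Hn+\frac{\w{UUduD}2+\w{UUddD}2}{n+1}\,.
\]
So $\nabla T=\theta z_{32}-\nabla K$, and
\begin{equation}\label{eq:w3}
 \w{UUDduD}2=z_{33}+\frac{A-z_{32}}{n+1}-K\,.
\end{equation}

\noindent\textbf{Case $\s{UduduD}$.}
Marking at both valleys, or at the middle peak and then at both ends, gives
\[
 \w{UduduD}1=\w{UDUDUD}3+\frac{B+H+z_{32}+z_{23}}{n+1}=\w{UDUDUD}2+\frac{2H+\w{UUDuD}2+G}{n+1}\,.
\]
So $\nabla\w{UDUDUD}2=z_{22}/(n+1)^2$. Hence $\w{UDUDUD}3=z_{222}$, and
\begin{equation}\label{eq:w4}
 \w{UduduD}1=z_{222}+\frac{2z_{23}+2z_{32}}{n+1}+\frac{3z_4}{(n+1)^2}+\frac{2z_3}{(n+1)^3}\,.
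\end{equation}

Substituting \eqref{eq:w1}--\eqref{eq:w4} into \eqref{eq:five}, we find
\begin{align*}
 \tfrac16\EE[C_n^3]={}&6z_6-2z_{24}-6z_{42}-8z_{33}+3z_{222}\\
 &+\frac{2z_{23}+6z_{32}-8z_5}{n+1}+\frac{4z_{22}-5z_4}{(n+1)^2}+\frac{2z_3}{(n+1)^3}-\frac{4A}{n+2}\,.
\end{align*}
Now $\kappa_3(C_n)=\EE[C_n^3]-3z_2\,\EE[C_n^2]+2z_2^3$. The theorem follows from \eqref{eq:second} and the stuffle products
\begin{gather*}
 z_2(2z_4-z_{22})=2z_6+z_{24}+z_{42}-3z_{222}\,,\qquad z_2z_3=z_5+z_{23}+z_{32}\,,\\
 z_2^3=z_6+3z_{24}+3z_{42}+6z_{222}\,.\qedhere
\end{gather*}
\end{proof}

\begin{remark}[Positivity of the cumulants?]
We have $c_{2,0}\approx1.7715$ and $c_{3,0}\approx3.5787$. We have not shown that $c_{p,0}\neq0$ for $p\geq4$, so for these $p$ the order $n^{1-p}$ is established only as an upper bound. Nor have we proved W\"astlund's conjecture \cite[\S4.2]{W26} that $\EE[e^{tC_n}]$ has no zeros for $|t|<n$. By Pringsheim's theorem, that would follow if $\kappa_p(C_n)\geq0$ for all $p$. The formulae of Theorem \ref{thm:exact} involve too much cancellation to make such a sign visible.
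\end{remark}

\end{document}
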